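\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\hS}{\hat{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{An Area Law for Partial Recovery: Every Capacity-Achieving Group Testing Design Is All-or-Nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how gracefully a non-adaptive group testing design can degrade. Suppose that $k=o(p)$ out of $p$ items are defective, that the outcomes pass through a channel of capacity $C$, and that only a random subset of about $n$ tests is available. Let $\alpha(R)$ be the fraction of defectives that can be recovered at rate $R=\frac{k}{n}\log\frac pk$. We prove that every design asymptotically obeys the area law $\int_0^\infty \alpha(R)\,dR\le C$, and that every non-increasing curve obeying this law is attained by some design. In particular, any design that achieves near-exact recovery with the optimal number of tests recovers a vanishing fraction of the defectives once a small constant fraction of its tests is lost at random. We prove the same collapse under slightly more noise and under slightly more defectives. Thus the all-or-nothing phenomenon, previously known for particular random designs, is forced by optimality itself. This settles a question of Truong, Aldridge, and Scarlett. Our converse is non-asymptotic and applies to arbitrary measurements of a sparse set, including sparse linear regression with any matrix. The method also shows that source-channel separation is optimal for sending a sparse set over any degraded discrete memoryless broadcast channel. The main step is to prove that the set of recoverable defectives is essentially independent of the noise.
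\end{abstract}

\section{Introduction}

In group testing, a few defective items are to be found in a large population by testing pools of items, where a pool is positive if it contains a defective \cite{AJS}. With $k$ defectives among $p$ items and noise of capacity $C$, almost all of the defectives can be found using $n^*=\frac kC\log\frac pk$ tests to first order, and this is optimal \cite{SC16,CHH}. It is much less clear what can be salvaged when an experiment delivers less information than was planned for.

Truong, Aldridge, and Scarlett \cite{TAS} found that the noiseless Bernoulli design salvages nothing in very sparse regimes: slightly below $n^*$ tests, it reveals only a vanishing fraction of the defectives. They also showed that a fraction $a$ can be found using $an^*$ tests, but only through a design built for that value of $a$. Adaptive binary splitting \cite{Hwa} is optimal for all $a$ at once. They asked whether some non-adaptive design is similarly universal, or at least succeeds at $n^*$ while degrading gracefully below it.

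We answer this by finding all of the trade-offs that a single design can attain. When the designer does not control which tests go missing, the only constraint is that \emph{the area under the curve of recovered fraction against rate is at most the capacity}. A design that succeeds at $n^*$ has used the entire area, so it is all-or-nothing.

\subsection{Problem Setup}\label{sec:setup}

The defective set $S$ is a uniformly random $k$-subset of $[p]=\{1,\dots,p\}$, with $1\le k<p$. Logarithms are natural, and
\[
L=\log\frac pk .
\]
Asymptotic statements refer to $k\to\infty$ with $k=o(p)$.

A \emph{design} is a matrix $\bX\in\{0,1\}^{N\times p}$. It may be random, but it is independent of $S$ and known to the decoder. Test $a\in[N]$ has noiseless outcome $V_a=\bigvee_{x\in S}X_{ax}$ and actual outcome $Y_a\sim W(\cdot|V_a)$, with independent noise across tests. Here $W$ is a fixed channel with finite output alphabet $\mathcal Y$. We write $I_W(u)$ for its mutual information under a Bernoulli$(u)$ input, and we assume that its capacity $C=\max_u I_W(u)=I_W(q^*)$ is positive, so that $0<q^*<1$. In the noiseless model, $C=\log 2$.

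To model a shortage of tests, we retain each outcome independently with probability $\tau\in(0,1]$. The decoder sees $\bO=(O_1,\dots,O_N)$, where $O_a=Y_a$ if test $a$ is retained and $O_a$ is an erasure symbol otherwise. The expected number of available tests and the \emph{rate} are
\[
n=\tau N,\qquad R=\frac{kL}{n}\ \ge\ R_0:=\frac{kL}{N}.
\]
If the rows of $\bX$ are i.i.d., this is asymptotically the same as performing only $n$ tests, as in \cite{TAS}. Other ways of losing tests are treated in Sections \ref{sec:ordered} and \ref{sec:disc}.

A decoder outputs a set $\hS$ with $|\hS|\le k$, and its \emph{overlap} is $\E|\hS\cap S|/k$. The \emph{recovery curve} $\alpha(R)$ of the design is the largest overlap of any decoder at rate $R$. For $R<R_0$ we put $\alpha(R)=\alpha(R_0)$. The curve is non-increasing. Near-exact recovery means that the overlap tends to one, and an overlap tending to zero rules out weak recovery by Markov's inequality. We call $f:(0,\infty)\to[0,1]$ \emph{attainable} if some sequence of designs has $\liminf \alpha(R)\ge f(R)$ for every $R>0$.

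\subsection{Related Work}

For a single rate, the optimal overlap is $\min\{1,C/R\}$; see \cite{SC16,SC17,TAS}. Spatially coupled designs achieve near-exact recovery at capacity in polynomial time \cite{CGHL,CHH}. These results do not relate the performance of one design at different rates.

Following work on sparse regression \cite{RXZ}, the all-or-nothing phenomenon was proved in \cite{TAS} for noiseless Bernoulli testing with $k=p^{o(1)}$. Niles-Weed and Zadik \cite{NZ} extended it to all $k=o(p)$ and all inclusion probabilities $\nu/k$ with $\nu\ge\log2$, leaving $\nu<\log 2$ open. Their principle that ``all'' implies ``nothing'' is the closest precursor of our work. It assumes noiseless i.i.d.\ samples, and that the probability of two signals giving the same outcome is a strictly increasing function of their overlap alone. Coja-Oghlan \emph{et al.}\ \cite{CGHWZ} proved the phenomenon for the constant-column design by a conditional second moment argument. (They redraw the design for each number of tests, so their theorem is not a special case of ours.) All of these proofs depend on the distribution of the design.

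In coding theory, an inequality of the same form as our area law governs priority encoding transmission \cite{PET} and erasure broadcast channels \cite{DH}. There the message is divided in advance into parts, and each part must be decoded at a prescribed erasure level. Our decoder may instead recover whichever defectives the data happen to reveal. This is a lossy source broadcast problem, for which layered coding is generally suboptimal and exact trade-offs are largely unknown \cite{RFZ,KC,RP}. For example, sending unbiased bits uncoded is optimal at every erasure level. Our converse shows that sparsity removes this advantage. The area law also differs from the EXIT area theorem \cite{AKB}, which is an identity for the entropies of code symbols.

\subsection{Overview of the Paper}

Our main result, which combines Theorems \ref{thm:ach} and \ref{thm:area}, is that
\begin{equation}\label{eq:law}
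\boxed{\ \text{a non-increasing } f \text{ is attainable}\iff \int_0^\infty f(R)\,dR\le C.\ }
\end{equation}
Section \ref{sec:pos} gives the constructions, which are elementary. Section \ref{sec:neg} contains the principal contributions:
\begin{itemize}
\item \textbf{(Area law)} A structural theorem on the recoverable defectives (Theorem \ref{thm:core}) yields the converse in \eqref{eq:law} for arbitrary measurements (Theorem \ref{thm:area}).
\item \textbf{(All-or-nothing)} Every capacity-achieving design collapses under lost tests, extra noise, or extra defectives (Theorem \ref{thm:aon}).
\item \textbf{(Separation)} For unrestricted measurements, the exact trade-off between several noise levels is given by a broadcast capacity region (Theorem \ref{thm:sep}).
\end{itemize}

\section{Positive Results for Layered Designs}\label{sec:pos}

\subsection{Attaining Every Curve of Area at Most $C$}

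\begin{theorem}\label{thm:ach}
{\em (Positive Result for Recovery Curves)}
Let $f:(0,\infty)\to[0,1]$ be non-increasing with $\int_0^\infty f\le C$. For every $N$ there is a design with $N$ i.i.d.\ rows such that $\alpha(R)\ge f(R)-o(1)$, uniformly in $N$ and in $R\ge kL/N$. For any fixed tolerance in place of $o(1)$, the decoder runs in time polynomial in $p$ and $N$.
\end{theorem}

Taking $N/(kL)\to\infty$ gives one direction of \eqref{eq:law}. We use the following standard random coding bound (cf.\ \cite{Mal,AS,SC16}), which is proved in Appendix \ref{app:ml} for completeness.

\begin{lemma}\label{lem:ml}
{\em (Maximum Likelihood under Bernoulli Testing)}
Fix $\eta,\delta>0$. Consider $\kappa\ge1$ defectives among $p'$ items with $p'/\kappa\to\infty$, and $n'$ tests that include each item independently with probability $q$. Suppose that $I=I_W(1-(1-q)^\kappa)$ is bounded away from zero and that $n'I\ge(1+\eta)\kappa\log\frac{p'}\kappa$. Then with probability $1-o(1)$, every maximum-likelihood $\kappa$-set misses at most $\delta\kappa$ defectives.
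\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ach}]
We divide the items into blocks containing a bounded number of defectives on average, in the spirit of \cite{LPR}, and we give the blocks unequal shares of the tests, as in \cite{PET}.

{\em Decoding one block.} Fix $\eta\in(0,\frac14)$. Choose $\zeta\in(0,\frac\eta4]$ such that $I_W(1-(1-q^*)^t)\ge(1-\frac\eta4)C$ whenever $|t-1|\le\zeta$. Fix an integer $B\ge 4/(\zeta^2\eta)$, and define $q$ by $(1-q)^B=1-q^*$. Form $M=\lfloor(1-\eta)k/B\rfloor$ disjoint blocks of $p'=\lfloor Bp/k\rfloor$ items. A \emph{block test} includes each item of one block independently with probability $q$.

Call a block \emph{typical} if its number $\kappa$ of defectives satisfies $|\kappa-B|\le\zeta B$. Since $\kappa$ is hypergeometric with mean $B-o(1)$ and variance at most $B$, Chebyshev's inequality shows that this has probability at least $1-\eta$ for large $p$.

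Suppose that a typical block receives $n'=\lceil(1+\eta)BL/C\rceil$ tests. The finitely many typical values of $\kappa$ give fixed and distinct outcome distributions. Choosing the one nearest to the empirical distribution therefore identifies $\kappa$ with probability $1-o(1)$. Moreover, for large $p$,
\[
n'I_W(1-(1-q)^\kappa)\ge\frac{(1+\eta)(1-\eta/4)}{1+\eta/4}\,\kappa L\ge\Big(1+\frac\eta4\Big)\kappa\log\frac{p'}{\kappa}.
\]
By Lemma \ref{lem:ml} with $\delta=\frac1{2B}$, a search over at most $p^{2B}$ sets finds all of the block's defectives with probability $1-o(1)$. We apply this procedure to the first $n'$ available tests of each block that has so many. At most $M(1+\zeta)B\le k$ items are output in total. A block that receives $n'$ tests with probability $1-o(1)$ contributes at least $(1-\zeta)(1-\eta-o(1))B\ge(1-2\eta)B$ defectives in expectation.

{\em Allocating the tests.} For $u\in(0,1)$ let $\rho(u)=\sup\{R:f(R)>u\}$, with $\sup\emptyset=0$. Then $\int_0^1\rho=\int_0^\infty f\le C$. Independently, let each row be a test of block $i$ with probability
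\[
\omega_i=\frac1C\int_{(i-1)/M}^{i/M}\rho(u)\,du,
\]
and let it be empty with the remaining probability.

Fix $R\ge kL/N$. If $i\le Mf(R)$, then $\rho\ge R$ in the interior of the range of integration, so $\omega_i\ge R/(MC)$. The number of retained tests of block $i$ is then binomial with mean
\[
\frac{kL}{R}\,\omega_i\ge\frac{BL}{(1-\eta)C}.
\]
This exceeds $n'$ by a constant factor greater than one, so the block receives $n'$ tests with probability $1-o(1)$, uniformly in $i$, $R$ and $N$. Hence, for large $p$,
\[
\alpha(R)\ge \lfloor Mf(R)\rfloor(1-2\eta)\frac Bk\ge f(R)-4\eta .
\]
Letting $\eta\to0$ sufficiently slowly completes the proof.
\end{proof}

\subsection{Ordered Tests and Long Batches}\label{sec:ordered}

The question in \cite{TAS} can also be read as allowing the designer to choose the order in which tests are dropped. In that case the same blocks give a universally optimal design.

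\begin{proposition}\label{prop:ordered}
{\em (Universality under Structured Losses)}
Let $N=(1+o(1))kL/C$.
\begin{enumerate}
\item[(i)] There is a design whose first $n$ tests give overlap $n/N-o(1)$, for all $n\le N$.
\item[(ii)] Suppose that the tests are partitioned into known batches of size $\beta=\omega(L)$, and that each batch is retained independently with probability $\tau$. There is a design with overlap $\tau-o(1)$, for all $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give exactly $n'$ tests to each of the $M$ blocks above, noting that $Mn'\le(1-\eta^2+o(1))N$. For (i), list the tests block by block. The first $n$ tests complete $\min\{M,\lfloor n/n'\rfloor\}$ blocks, which gives overlap at least $n/N-4\eta$. For (ii), each batch has room for $\lfloor\beta/n'\rfloor=(1-o(1))\beta/n'$ whole blocks, so all $M$ blocks fit. Each survives with probability $\tau$, which gives overlap at least $\tau-4\eta$. Now let $\eta\to0$ slowly.
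\end{proof}

The curve in (ii) is $\min\{1,C/R\}$, whose area is infinite. The area law therefore cannot follow from counting information alone. Its proof must use the fact that each independently lost observation carries much less than the $L$ nats needed to name one defective.

\section{Negative Results for Arbitrary Designs}\label{sec:neg}

Our converse does not use the Boolean structure of the tests, so we state it for a \emph{general measurement model}. Here $Y_1,\dots,Y_N$ are any observations that are conditionally independent given $S$, where $Y_a$ has a finite density $w_a(\cdot|S)$ with respect to some probability measure $Q_a$. Erasures, rates and the recovery curve are defined as before. With $\log^+=\max\{\log,0\}$, let $b\ge1$ satisfy
\[
\frac1N\sum_{a=1}^N\E\big[(\log^+ w_a(Y_a|S))^2\big]\le b^2,
\]
and put
\begin{equation}\label{eq:eps}
\bar I=\frac1N\sum_{a=1}^N I(S;Y_a),\qquad
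\eps(R)=\max\bigg\{L^{-1/2},\Big(\frac{40\,b^2}{RL}\Big)^{1/4}\bigg\}.
\end{equation}
For any fixed group testing matrix we have $\bar I\le C$, and taking $Q_a$ uniform allows $b=\max\{1,\log|\mathcal Y|\}$. Thus $\eps(R)\to0$ whenever $R$ is bounded away from zero, uniformly over all matrices of all sizes.

\subsection{The Recoverable Core}

The set $\hS\cap S$ found by a decoder depends on the noise and the erasures. We show that it is almost contained in a set that depends on neither, and that this set is itself almost determined by the data.

\begin{theorem}\label{thm:core}
{\em (Existence of a Core)}
In the general measurement model, fix $R\ge R_0$ and let $\eps=\eps(R)$. There is a random subset $U\subseteq S$, conditionally independent of the observations and erasures given $S$, such that
\begin{align}
\E|(\hS\cap S)\setminus U|&\le 3\eps k\quad\text{for every decoder},\label{eq:core1}\\
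H(U)&\ge(\alpha(R)-3\eps)\,kL,\label{eq:core2}\\
H(U|\bO)&\le 8\eps\,kL.\label{eq:core3}
\end{align}
\end{theorem}

\begin{proof}
Reveal the defectives one at a time, and consider the log-posterior probability of each just before it is revealed. We show that the variances of these $k$ quantities over the noise sum to $O(b^2n)$, however strongly the measurements are correlated. After a small fraction has been revealed, a typical log-posterior therefore fluctuates by much less than $L$, whereas being recoverable is a matter of order $L$. The core consists of the defectives whose \emph{expected} log-posterior is large. The details are in Appendices \ref{app:var} and \ref{app:core}.
\end{proof}

Revealing a few coordinates to control a posterior is the pinning idea of \cite{Mon,RT}. Variance bounds of Efron--Stein or Poincar\'e type have been applied to channel codes in \cite{PV,RPf}. The new estimate is Lemma \ref{lem:var}, in which each measurement is charged only once across all $k$ defectives.

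\subsection{The Area Law}

\begin{theorem}\label{thm:area}
{\em (Area Law)}
In the general measurement model, for every $K>0$,
\begin{equation}\label{eq:area}
\int_0^K\alpha(R)\,dR\le \bar I+34K\sqrt{\eps(K)} .
\end{equation}
In particular, every group testing design satisfies $\int_0^K\alpha\le C+O(L^{-1/8})$ for fixed $K$.
\end{theorem}

\begin{proof}
Once the core is known, further tests cannot add information about it. A large core at one rate therefore forces the information per test to drop at lower rates, and the total drop is at most $\bar I$. The details are in Appendix \ref{app:area}. For a random design we apply \eqref{eq:area} to each realization and average, which replaces $\bar I$ by $\frac1N\sum_aI(S;Y_a|\bX)\le C$.
\end{proof}

Fatou's lemma and $K\to\infty$ now complete the proof of \eqref{eq:law}. Two consequences quantify the cost of graceful degradation.

\begin{corollary}\label{cor:price}
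{\em (The Price of Graceful Degradation)}
\begin{enumerate}
\item[(i)] Fix $\eta>0$ and $\tau\in(0,1)$. Among designs with $\lceil(1+\eta)n^*\rceil$ tests that achieve near-exact recovery, the best asymptotic overlap after retaining each test with probability $\tau$ is
\[
\min\Big\{1,\frac{\eta\tau}{1-\tau}\Big\}.
\]
\item[(ii)] Fix $a_0\in(0,1)$. A single design can achieve overlap $a-o(1)$ from $n=\lambda a n^*$ retained tests, for every $a\in[a_0,1]$, if and only if $\lambda\ge1+\log\frac1{a_0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $r=C/(1+\eta)$. The curve equal to $1$ on $(0,r]$, to $a$ on $(r,r/\tau]$ and to zero afterwards has area $r+ar(1-\tau)/\tau$. For (ii), the curve $\min\{1,C/(\lambda R)\}$ cut off at $R=C/(\lambda a_0)$ has area $\frac C\lambda(1+\log\frac1{a_0})$. Apply Theorems \ref{thm:ach} and \ref{thm:area} to these curves.
\end{proof}

For instance, a design that succeeds with $1\%$ more tests than the minimum recovers asymptotically at most $1\%$ of the defectives from a random half of its tests. By (ii), no design is universally optimal even up to a constant factor.

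\subsection{All-or-Nothing Behavior}

We call a sequence of designs \emph{capacity-achieving} if $N\le(1+o(1))kL/C$ and the full set of $N$ tests gives overlap $1-o(1)$.

\begin{theorem}\label{thm:aon}
{\em (Every Capacity-Achieving Design Is All-or-Nothing)}
For any capacity-achieving sequence of designs, each of the following changes reduces the overlap of every decoder to $o(1)$, even if the decoder knows of the change.
\begin{enumerate}
\item[(a)] Each test is lost independently with a fixed probability $\gamma\in(0,1)$.
\item[(b)] Each outcome passes through a further fixed channel $W'$ with $\sum_z\min_yW'(z|y)>0$, such as a bit flip of arbitrarily small positive probability.
\item[(c)] The number of defectives, and the permitted size of $\hS$, is raised to $k+\lceil\gamma k\rceil$ for a fixed $\gamma>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $R_0\ge C-o(1)$ and $\alpha(R_0)\to1$, so Theorem \ref{thm:area} with $K=2C$ gives $R_0\to C$. For $R=R_0/(1-\gamma)$, the same theorem gives
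\[
R_0\,\alpha(R_0)+(R-R_0)\,\alpha(R)\le C+o(1),
\]
which proves (a). For (b), let $\gamma=\frac12\sum_z\min_yW'(z|y)$. Then $W'$ is a mixture, with weight $\gamma$, of a channel that ignores its input and another channel. It can thus be simulated from the erased outcomes in (a). Part (c) needs a separate argument, because an extra defective masks many tests at once. It is given in Appendix \ref{app:load}.
\end{proof}

The area law also covers Bernoulli designs that do not achieve capacity. This addresses the questions on general $\nu$ and on noise raised in \cite{TAS}, including the range left open in \cite{NZ}.

\begin{corollary}\label{cor:bern}
{\em (Bernoulli Designs of Any Density)}
Fix $\nu>0$ and let $I_\nu=I_W(1-e^{-\nu})$. Under the Bernoulli$(\nu/k)$ design with $\lfloor t\,kL/I_\nu\rfloor$ tests, the optimal overlap tends to $1$ if $t>1$ and to $0$ if $t<1$.
\end{corollary}

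\begin{proof}
The case $t>1$ is Lemma \ref{lem:ml}. Now take $N=\lceil 2kL/I_\nu\rceil$. At any fixed rate $R\ge I_\nu/2$, the retained tests form a Bernoulli design with $(1+o(1))kL/R$ tests, with high probability. Hence $\alpha(R)\to1$ for $R<I_\nu$. Since $I(S;Y_a|\bX)\le I(V_a;Y_a)=I_\nu+o(1)$, Theorem \ref{thm:area} forces $\alpha(R)\to0$ for $R>I_\nu$. For $t<1$, use any $R\in(I_\nu,I_\nu/t)$.
\end{proof}

\subsection{A Separation Theorem for Unknown Noise Levels}

Let $W_1,\dots,W_m$ be fixed channels with a common finite input alphabet and finite outputs, where each $W_i$ is a degraded version of $W_{i+1}$. In this subsection an encoder may map $S$ to $N$ input symbols in an arbitrary way. We say that $(a_1,\dots,a_m)\in[0,1]^m$ is \emph{achievable at rate $R>0$} if there are encoders with $kL/N\to R$ that permit overlap at least $a_i-o(1)$ over $W_i$ for every $i$.

\begin{theorem}\label{thm:sep}
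{\em (Separation for Sparse Sources)}
The achievable set is the closure of the set of vectors in $[0,1]^m$ satisfying
\begin{equation}\label{eq:sep}
Ra_i\le\sum_{l=1}^i I(G_l;Y^{(l)}|G_{l-1}),\qquad i=1,\dots,m,
\end{equation}
for some finite-valued Markov chain $G_1-\dots-G_m-V$. Here $G_0$ is constant and $Y^{(l)}$ is the output of $W_l$ with input $V$.
\end{theorem}

\begin{proof}
The cores of the $m$ receivers behave as reliably decoded messages, so the classical coding theorem for degraded broadcast channels \cite{Ber,Gal} can be adapted. The details are in Appendix \ref{app:sep}.
\end{proof}

Thus it is optimal to split the items into classes and send the classes by a superposition code. For group tests, which form a restricted family of encoders, \eqref{eq:sep} is an outer bound.

\subsection{Discussion: Scope of the Area Law}\label{sec:disc}

\begin{itemize}
\item {\em The critical batch size is $\log\frac pk$.} Suppose that tests are lost in batches of size $\beta$. Treating a batch as one observation gives $\bar I\le\beta C$ and $b=O(\beta)$, and multiplies all rates by $\beta$. Applying \eqref{eq:area} with $\beta K$ in place of $K$ and dividing by $\beta$, we find that the area bound persists for all $\beta=o(L)$. By Proposition \ref{prop:ordered}, it fails for $\beta=\omega(L)$.

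\item {\em Sparse linear regression.} Let $Y_a=\sum_{x\in S}A_{ax}+\xi_a$ with independent standard Gaussian noise, where $A$ is any real matrix with $\frac1N\sum_a\E(\sum_{x\in S}A_{ax})^2\le P$. Then $\bar I\le C_P:=\frac12\log(1+P)$. If $Q_a$ is the Cauchy law with scale $\sqrt{1+P}$, then $\log(1+u^2)\le|u|$ gives $\log^+w_a(y|S)\le1+C_P+|y|/\sqrt{1+P}$, so we may take $b=2+C_P$. Hence $\int_0^{KC_P}\alpha\le(1+o(1))C_P$ for every matrix and every fixed $K$, provided that $P=\Omega(1)$ and $C_P=o(L)$.
\end{itemize}

\section{Conclusion}

We have shown that the recovery curves of non-adaptive group testing under random loss of tests are exactly those of area at most $C$, for every sublinear sparsity and every finite-output noise channel. Graceful degradation therefore requires extra tests, in an amount that can be computed exactly, and every design without such a surplus is all-or-nothing.

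Three problems remain open: (i) the exact trade-off for group tests under an unknown noise level, for which Theorem \ref{thm:sep} is only an outer bound; (ii) the exact trade-off under an unknown number of defectives, for which we have treated only capacity-achieving designs; and (iii) the true order of the error term in \eqref{eq:area}, which we have not optimized.

\appendices

\section{Proof of Lemma \ref{lem:ml} (Maximum Likelihood)}\label{app:ml}

Fix $S=\{1,\dots,\kappa\}$ and put $\ell=\log\frac{p'}\kappa$. For $D\subseteq S$ with $|D|=d$ and a single test $(X,Y)$, let
\[
\imath_D=\log\frac{P(Y|X_S)}{P(Y|X_{S\setminus D})}.
\]
By independence, $I(X_j;Y|X_{<j})=I(X_j;Y,X_{<j})$, and by symmetry these terms are non-decreasing in $j$. All $\kappa$ of them sum to $I$, and the last $d$ sum to $\E\imath_D$. Hence $\E\imath_D\ge dI/\kappa$.

We also have $\E e^{-\imath_D}\le1$ and $\E e^{\imath_D}\le|\mathcal Y|$. For $\lambda\in(0,\frac12]$, the inequality $e^{-\lambda u}\le1-\lambda u+2\lambda^2e^{|u|}$ therefore gives
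\[
\E e^{-\lambda\imath_D}\le\exp\big(-\lambda dI/\kappa+c\lambda^2\big),\qquad c=2(|\mathcal Y|+1).
\]
Let $\Sigma_D$ be the sum of $\imath_D$ over the $n'$ tests. Condition on the outcomes and on the columns in $S$. By Markov's inequality, a given $\kappa$-set $S'$ with $S\setminus S'=D$ has likelihood at least that of $S$ with probability at most $e^{-\Sigma_D}$. There are at most $\binom{p'}d\le e^{\kappa+d\ell}$ such sets. For $d>\delta\kappa$, the probability that any of them does so is at most
\[
\E\big[(e^{\kappa+d\ell-\Sigma_D})^\lambda\big]\le\exp\Big(\kappa-\lambda\delta\frac{\eta}{1+\eta}\,n'I+c\lambda^2n'\Big).
\]
For a small constant $\lambda$, this is $e^{\kappa-\Omega(n')}$. Since $n'/\kappa\to\infty$, a union bound over the $2^\kappa$ choices of $D$ completes the proof.

\section{Proofs of the Negative Results}

\subsection{Preliminary Facts}

{\em Entropy of a random set.} If $A$ is a random subset of a fixed set of size at most $kM$, where $M\ge1$, then
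\begin{equation}\label{eq:ent}
H(A)\le\E|A|\log M+k.
\end{equation}
This is Gibbs' inequality applied to the distribution proportional to $M^{-|A|}$, whose normalizing constant is at most $(1+1/M)^{kM}\le e^k$.

{\em The Efron--Stein inequality} \cite[Thm.~3.1]{BLM}. Let $g,g_1,\dots,g_N$ be square-integrable functions of $N$ independent variables, where $g_a$ does not depend on the $a$-th variable. Then $\Var g\le\sum_a\E(g-g_a)^2$.

{\em A convex potential.} Define $\Phi(0)=2$ and
\[
\Phi(x)=\begin{cases}2(x\log x-x+1)-\frac12x\log^2x,&0<x\le1,\\ \frac12x\log^2x,&x\ge1.\end{cases}
\]
Then $\Phi$ is continuous, $\Phi(1)=\Phi'(1)=0$, and $\Phi''(x)=(1+|\log x|)/x$. In particular,
\begin{equation}\label{eq:phibound}
0\le\Phi(x)\le2+\tfrac12x(\log^+x)^2 .
\end{equation}
We claim that for $u\ge0$ and $v>0$,
\begin{equation}\label{eq:breg}
u\log^2\frac uv\le16\big[\Phi(u)-\Phi(v)-\Phi'(v)(u-v)\big].
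\end{equation}
For $u=0$, the left side is read as zero and the claim is convexity. Otherwise let $d=\log(u/v)$. Substituting $x=ue^{-r}$ in Taylor's formula, the bracket equals
\[
\int_v^u(u-x)\Phi''(x)\,dx=u\int_0^d(1-e^{-r})\big(1+|\log u-r|\big)\,dr .
\]
If $d\le0$, this is at least $u\int_0^{|d|}(e^r-1)\,dr\ge ud^2/2$. If $d>0$, restrict the integral to $[d/2,d]$. There $1-e^{-r}\ge d/(2+d)$, and the integral of $1+|\log u-r|$ is at least $d/2+d^2/16$. The product of these two bounds is at least $d^2/16$, which proves \eqref{eq:breg}.

\subsection{Fluctuations of the Posterior}\label{app:var}

Let $Z=(Z_1,\dots,Z_k)$ be a uniformly random ordering of $S$, independent of everything else given $S$. Let
\[
g_j=\log P(Z_j\,|\,Z_{<j},\bO)
\]
be the log-posterior probability of the true value of $Z_j$.

\begin{lemma}\label{lem:var}
{\em (Total Variance of the Log-Posteriors)}
In the general measurement model,
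\[
\sum_{j=1}^k\E\Var(g_j|Z)\le40\,b^2n .
\]
\end{lemma}

\begin{proof}
Let $\bO_{-a}$ omit the $a$-th observation, and put $g_{j,a}=\log P(Z_j|Z_{<j},\bO_{-a})$. Each of $g_j$ and $g_{j,a}$ is non-positive and is at most $-u$ with probability at most $pe^{-u}$, so both are square-integrable. The variables $O_1,\dots,O_N$ are independent given $Z$, so the Efron--Stein inequality gives
\begin{equation}\label{eq:es}
\sum_{j=1}^k\E\Var(g_j|Z)\le\sum_{a=1}^N\sum_{j=1}^k\E(g_j-g_{j,a})^2 .
\end{equation}

Fix $a$. For $0\le j\le k$, the conditional density of $Y_a$ given $(Z_{\le j},\bO_{-a})$ is
\[
m_j(y)=\E\big[w_a(y|S)\,\big|\,Z_{\le j},\bO_{-a}\big].
\]
If observation $a$ is erased, then $g_j=g_{j,a}$. If it is retained, Bayes' rule gives $g_j-g_{j,a}=\log\frac{m_j(Y_a)}{m_{j-1}(Y_a)}$. Therefore
\begin{equation}\label{eq:bayes}
\E(g_j-g_{j,a})^2=\tau\int\E\Big[m_j(y)\log^2\frac{m_j(y)}{m_{j-1}(y)}\Big]\,Q_a(dy),
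\end{equation}
where the integrand is zero when $m_j(y)=0$.

For each fixed $y$, the sequence $m_0(y),\dots,m_k(y)$ is a bounded non-negative martingale that ends at $w_a(y|S)$. If $m_{j-1}(y)=0$, then $m_j(y)=0$ almost surely. Otherwise we apply \eqref{eq:breg} with $u=m_j(y)$ and $v=m_{j-1}(y)$, and the linear term has zero mean given $(Z_{<j},\bO_{-a})$. The resulting sum telescopes:
\[
\sum_{j=1}^k\E\Big[m_j(y)\log^2\frac{m_j(y)}{m_{j-1}(y)}\Big]\le16\,\E\big[\Phi(m_k(y))-\Phi(m_0(y))\big]\le16\,\E\Phi(w_a(y|S)).
\]
Integrating over $y$ and using \eqref{eq:phibound} and \eqref{eq:bayes}, we obtain
\[
\sum_{j=1}^k\E(g_j-g_{j,a})^2\le\tau\Big(32+8\,\E\big[(\log^+w_a(Y_a|S))^2\big]\Big).
\]
Summing over $a$ bounds \eqref{eq:es} by $\tau N(32+8b^2)\le40b^2n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:core} (Existence of a Core)}\label{app:core}

If $\eps>1$, take $U=\emptyset$. Assume that $\eps\le1$, and note from \eqref{eq:eps} that
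\begin{equation}\label{eq:epsfacts}
\eps L\ge\frac1\eps\ge1,\qquad 40b^2n\le\eps^4kL^2 .
\end{equation}

{\em Construction.} Applying Lemma \ref{lem:var} to the first $\lceil\eps k\rceil$ indices, we find an integer $0\le r<\eps k$ with $\E\Var(g_{r+1}|Z)\le40b^2n/(\eps k)$. Let $T=\{Z_1,\dots,Z_r\}$, and define
\[
\pi(x)=\Prob[x\in S\,|\,T,\bO]\quad(x\notin T),\qquad
\mu(x)=\E[\log\pi(x)\,|\,S,T]\quad(x\in S\setminus T).
\]
The core is
\[
U=\{x\in S\setminus T:\ \mu(x)\ge-2\eps L\}.
\]
It is a function of $(S,T)$, so it has the required conditional independence.

Given $(S,Z_{\le r},\bO)$, the item $Z_{r+1}$ is uniform on $S\setminus T$. Hence $g_{r+1}=\log\pi(Z_{r+1})-\log(k-r)$. Since the law of $\bO$ given $Z$ depends only on $S$, it follows that
\[
\E\sum_{x\in S\setminus T}\big(\log\pi(x)-\mu(x)\big)^2=(k-r)\,\E\Var(g_{r+1}|Z)\le\frac{40b^2n}{\eps}.
\]
Call $x\in S\setminus T$ \emph{unstable} if $|\log\pi(x)-\mu(x)|>\eps L$. By \eqref{eq:epsfacts}, the expected number of unstable items is at most $40b^2n/(\eps^3L^2)\le\eps k$.

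{\em Proof of \eqref{eq:core1}.} An element $x$ of $(\hS\cap S)\setminus U$ lies in $T$, or is unstable, or has $\pi(x)<e^{-\eps L}$. Each of the first two cases accounts for at most $\eps k$ items in expectation. Since $\hS$ is computed from $\bO$, the third accounts for
\[
\E\sum_{x\in\hS\setminus T}\pi(x)\,\mathbf 1\{\pi(x)<e^{-\eps L}\}\le ke^{-\eps L}\le\frac{k}{\eps L}\le\eps k .
\]

{\em Proof of \eqref{eq:core2}.} For any set $u$ we have $\Prob[U=u]\le\Prob[u\subseteq S]\le(k/p)^{|u|}$. Thus $H(U)\ge L\,\E|U|$, and \eqref{eq:core1} gives $\E|U|\ge(\alpha(R)-3\eps)k$.

{\em Proof of \eqref{eq:core3}.} The list $\Lambda=\{x\notin T:\pi(x)\ge e^{-3\eps L}\}$ is determined by $(T,\bO)$. It has at most $ke^{3\eps L}$ elements, because $\sum_x\pi(x)\le k$. Every element of $U\setminus\Lambda$ is unstable. Three applications of \eqref{eq:ent} now give
\begin{align*}
H(U|\bO)&\le H(T)+H(U\setminus\Lambda)+H(U\cap\Lambda\,|\,T,\bO)\\
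&\le(\eps kL+k)+(\eps kL+k)+(3\eps kL+k)\le8\eps kL .
\end{align*}

\subsection{Proof of Theorem \ref{thm:area} (Area Law)}\label{app:area}

For $R\ge R_0$, let $J(R)=I(S;\bO)/n$ be the information per retained observation at rate $R$.

\begin{lemma}\label{lem:drop}
{\em (Recovery Reduces the Information per Test)}
For $R_0\le R'\le R$, we have $J(R)\le\bar I$ and
\begin{align}
R\,\alpha(R)&\le J(R)+11R\,\eps(R),\label{eq:drop0}\\
(R-R')\,\alpha(R)&\le J(R)-J(R')+11R\,\eps(R).\label{eq:drop}
\end{align}
\end{lemma}

\begin{proof}
Let $U$ be any finite-valued variable that is conditionally independent of the observations and erasures given $S$. The chain rule and the Markov chain $(U,\bO_{<a})-S-Y_a$ give
\begin{equation}\label{eq:mono}
\frac{I(S;\bO|U)}{n}=\frac1N\sum_{a=1}^NI(S;Y_a|U,\bO_{<a})=\bar I-\frac1N\sum_{a=1}^NI(U,\bO_{<a};Y_a).
\end{equation}
By data processing, the right side is non-increasing in $\tau$. Taking $U$ constant shows that $J\le\bar I$.

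Now let $U$ be the core at rate $R$, and let $\eps=\eps(R)$. Then $I(S;\bO)\ge I(U;\bO)\ge(\alpha(R)-11\eps)kL$, which is \eqref{eq:drop0}.

Let $\bO'$ be the data at rate $R'$, with $n'=kL/R'\ge n$. We have $I(S;\bO)=I(U;\bO)+I(S;\bO|U)$, and likewise for $\bO'$ with the \emph{same} $U$. The monotonicity of \eqref{eq:mono} therefore gives
\begin{align*}
J(R)-J(R')&\ge\frac{I(U;\bO)}n-\frac{I(U;\bO')}{n'}\ \ge\ \frac{H(U)-8\eps kL}{n}-\frac{H(U)}{n'}\\
&\ge(\alpha(R)-3\eps)(R-R')-8\eps R,
\end{align*}
which implies \eqref{eq:drop}.
\end{proof}

To prove the theorem, put $\eps=\eps(K)$. We may assume that $\eps\le1$, since otherwise \eqref{eq:area} is trivial. Note that $\eps(R)$ is non-increasing and $R\,\eps(R)$ is non-decreasing.

If $K\le R_0$, then \eqref{eq:drop0} gives $\int_0^K\alpha=K\alpha(R_0)\le\bar I+11K\eps$, which suffices. Otherwise, divide $[R_0,K]$ into $m=\lceil\eps^{-1/2}\rceil$ equal intervals with endpoints $R_0<R_1<\dots<R_m=K$. Since $\alpha$ is non-increasing with values in $[0,1]$, Lemma \ref{lem:drop} yields
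\begin{align*}
\int_0^K\alpha(R)\,dR&\le R_0\,\alpha(R_0)+\sum_{i=1}^m(R_i-R_{i-1})\,\alpha(R_i)+\frac Km\\
&\le J(K)+11(m+1)K\eps+\frac Km\ \le\ \bar I+34K\sqrt\eps .
\end{align*}

\subsection{Proof of Theorem \ref{thm:aon}(c) (Extra Defectives)}\label{app:load}

We may assume that the design is deterministic. Indeed, by Markov's inequality, a random capacity-achieving design has conditional overlap $1-o(1)$ outside a set of realizations of probability $o(1)$. We apply the argument to the remaining realization that performs best with the extra defectives.

For a set $D$ of items, let $\Gamma(D)\subseteq[N]$ be the set of tests that meet $D$. Let $\bY$ be the outcomes generated by a uniform $k$-set $S$. By \eqref{eq:drop0},
\begin{equation}\label{eq:full}
(1-o(1))kL\le I(S;\bY)\le NC\le(1+o(1))kL ,
\end{equation}
and in particular $k=o(N)$. Let $Q=(1-q^*)W(\cdot|0)+q^*W(\cdot|1)$. Both inputs $v$ satisfy $D(W(\cdot|v)\|Q)=C$, so, as for any capacity-achieving code \cite{SV},
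\begin{equation}\label{eq:out}
D(P_{\bY}\|Q^N)=NC-I(S;\bY)=o(N).
\end{equation}

\begin{lemma}\label{lem:bal}
{\em (Unseen Tests Are Unpredictable)}
Let $\Xi$ be finite-valued, with $\Xi-S-\bY$ a Markov chain and $I(\Xi;S)=o(N)$. Let $\mathcal E\subseteq[N]$ be determined by $\Xi$. Let $\mathcal A$ be a family of at most $e^{O(k)}$ subsets of $[N]\setminus\mathcal E$ that is determined by $(\Xi,\bY_{\mathcal E})$. Then
\[
\E\max_{A\in\mathcal A}\big|\,|A\cap\Gamma(S)|-q^*|A|\,\big|=o(N).
\]
\end{lemma}

\begin{proof}
Fix $\zeta>0$ and a symbol $y$ with $\Delta=W(y|1)-W(y|0)\ne0$. Let $N_A$ count the tests in $A$ with outcome $y$. Under the law $P_\Xi\times Q^N$, Hoeffding's inequality and a union bound, applied conditionally on $(\Xi,\bY_{\mathcal E})$, give
\[
\max_{A\in\mathcal A}\big|N_A-W(y|0)|A|-\Delta q^*|A|\big|\le\zeta N
\]
except with probability $e^{-\Omega(N)}$. The divergence of the true law from $P_\Xi\times Q^N$ is $I(\Xi;\bY)+D(P_{\bY}\|Q^N)=o(N)$. By data processing, the exceptional event thus has true probability at most $(o(N)+\log2)/\Omega(N)=o(1)$.

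Under the true law, the same concentration argument conditionally on $(S,\Xi,\bY_{\mathcal E})$ gives
\[
\max_{A\in\mathcal A}\big|N_A-W(y|0)|A|-\Delta|A\cap\Gamma(S)|\big|\le\zeta N
\]
with probability $1-o(1)$. Subtract the two estimates and let $\zeta\to0$.
\end{proof}

Split the enlarged defective set uniformly at random into $S$ and $G$, of sizes $k$ and $m=\lceil\gamma k\rceil$. Let $F=\hS\cap S$. By symmetry, it suffices to show that $\E|F|=o(k)$.

Put $\mathcal E=[N]\setminus\Gamma(G)$. The outcomes for $S\cup G$ can be generated by using $\bY$ on $\mathcal E$ and fresh samples from $W(\cdot|1)$ elsewhere. Hence we may assume that $\hS$ is a function of $(G,\bY_{\mathcal E})$. Also, $I(G;S)=\log\binom pk-\log\binom{p-m}k=o(k)$.

{\em Step 1: The tests of $F$ avoid $G$.} Apply Lemma \ref{lem:bal} with $\Xi=G$ and $\mathcal A=\{\Gamma(D)\cap\Gamma(G):D\subseteq\hS\}$. The member with $D=F$ is contained in $\Gamma(S)$, and $q^*<1$. Hence
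\begin{equation}\label{eq:step1}
\E|\Gamma(F)\cap\Gamma(G)|=o(N).
\end{equation}

{\em Step 2: The set $F$ accounts for few tests.} Partition $\Gamma(S)$ into sets $\Gamma_x$, $x\in S$, by assigning each test to its smallest item in $S$. Let $s=\lceil2/\gamma\rceil$ and $c=q^*/(2s)$. Call $x$ \emph{light} for $G$ if $|\Gamma_x\cap\Gamma(G)|\le c|\Gamma_x|$, and let $\theta_x$ be the probability of this given $S$.

Given $S$, draw independent copies $G_1,\dots,G_s$ of $G$. Their sizes sum to at least $2k$, and their pairwise intersections have expected total size $O(k^2/p)=o(k)$. Their union therefore has at least $k$ elements with probability $1-o(1)$. On this event let $\tilde S$ be a uniform $k$-subset of the union, and otherwise let it be a uniform $k$-subset of $[p]\setminus S$. By symmetry, $\tilde S$ is uniform among the $k$-subsets of $[p]\setminus S$. So $\tilde S$ is marginally uniform, and $I(S;\tilde S)=o(k)$.

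Apply Lemma \ref{lem:bal} with $\tilde S$ as the defective set, $\Xi=S$, $\mathcal E=\emptyset$, and $\mathcal A$ the family of all unions of the sets $\Gamma_x$. Let $A$ be the union of those $\Gamma_x$ for which $x$ is light for all $s$ copies. With probability $1-o(1)$ we have $|A\cap\Gamma(\tilde S)|\le sc|A|=q^*|A|/2$. The lemma then forces
\[
\E\sum_{x\in S}|\Gamma_x|\,\theta_x^s=\E|A|=o(N).
\]
Since $\sum_x|\Gamma_x|\le N$, H\"older's inequality gives $\E\sum_x|\Gamma_x|\theta_x=o(N)$. Separating the light elements of $F$ from the others and using \eqref{eq:step1}, we obtain
\begin{equation}\label{eq:step2}
\E\sum_{x\in F}|\Gamma_x|\le\E\sum_{x\in S}|\Gamma_x|\,\theta_x+\frac1c\,\E|\Gamma(F)\cap\Gamma(G)|=o(N).
\end{equation}

{\em Step 3: The set $F$ is small.} We have $\Gamma(S)=\Gamma(S\setminus F)\cup\bigcup_{x\in F}\Gamma_x$. By \eqref{eq:step2}, the last union is a random subset of $[N]$ of expected size $o(N)$, so its entropy is $o(N)$. By \eqref{eq:full} and \eqref{eq:ent},
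\[
(1-o(1))kL\le I(S;\bY)\le H(\Gamma(S))\le H(S\setminus F)+o(N)\le(k-\E|F|)L+o(kL).
\]
Thus $\E|F|=o(k)$, as required.

\subsection{Proof of Theorem \ref{thm:sep} (Separation)}\label{app:sep}

{\em Converse.} Couple the outputs so that $\bY^{(l)}$ is obtained from $\bY^{(l+1)}$ by a memoryless channel. Let $U_l$ be the core for $W_l$ with $\tau=1$, and generate the cores independently of each other and of all noise given $S$. Put $M_l=(U_1,\dots,U_l)$, with $M_0$ constant. By degradedness and \eqref{eq:core3}, $H(M_l|\bY^{(l)})=o(N)$. Together with \eqref{eq:core2}, this gives
\[
(a_i-o(1))kL\le H(M_i)=\sum_{l\le i}H(M_l|M_{l-1})\le\sum_{l\le i}I(M_l;\bY^{(l)}|M_{l-1})+o(N).
\]
We now single-letterize as in \cite{Gal}. Let $G_{l,t}=(M_l,\bY^{(1)}_{<t},\dots,\bY^{(l)}_{<t})$, with $G_{0,t}$ constant. Then
\begin{align*}
I(M_l;\bY^{(l)}|M_{l-1})&=\sum_{t=1}^N\Big[H(Y^{(l)}_t|M_{l-1},\bY^{(l)}_{<t})-H(Y^{(l)}_t|M_l,\bY^{(l)}_{<t})\Big]\\
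&\le\sum_{t=1}^NI(G_{l,t};Y^{(l)}_t|G_{l-1,t}).
\end{align*}
Indeed, conditioning also on the noisier past outputs changes neither entropy, and then removing $\bY^{(l)}_{<t}$ from the first can only increase it.

Finally, let $t$ be uniform on $[N]$, set $G_l=(t,G_{l,t})$ for $l\ge1$, and let $V$ be the $t$-th input symbol. Each $G_{l-1}$ is a function of $G_l$, and the outputs at time $t$ depend on $G_m$ only through $V$. The last sum is at most $N\,I(G_l;Y^{(l)}|G_{l-1})$, so \eqref{eq:sep} holds up to $o(1)$.

{\em Achievability.} Write $I_l=I(G_l;Y^{(l)}|G_{l-1})$. Bergmans' theorem \cite{Ber} states that independent uniform messages can be sent at any rates $r_l$ with $r_l<I_l$ or $r_l=0$, so that receiver $i$ decodes messages $1,\dots,i$ with vanishing error probability.

Fix $\eta\in(0,1)$, and define $\sigma_l\ge0$ by $\sum_{l\le i}\sigma_l=\min\{1,(1-\eta)R^{-1}\sum_{l\le i}I_l\}$. Then $R\sigma_l\le(1-\eta)I_l$. Form disjoint classes of $\lfloor\sigma_lp\rfloor$ items. With high probability, class $l$ contains $(\sigma_l+o(1))k$ defectives, and these can be indexed using $(\sigma_l+o(1))kL$ nats. Send this index as message $l$. Independent random cyclic shifts make the messages uniform, and the shifts can then be fixed by averaging. Receiver $i$ attains overlap $\sum_{l\le i}\sigma_l-o(1)\ge(1-\eta)a_i-o(1)$. A diagonal argument removes $\eta$ and gives the closure.

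\begin{thebibliography}{99}
\bibitem{AJS} M. Aldridge, O. Johnson, and J. Scarlett, ``Group testing: An information theory perspective,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 15, 2019.
\bibitem{SC16} J. Scarlett and V. Cevher, ``Phase transitions in group testing,'' in \emph{Proc. SODA}, 2016.
\bibitem{CHH} A. Coja-Oghlan, M. Hahn-Klimroth, L. Hintze, D. Kaaser, L. Krieg, M. Rolvien, and O. Scheftelowitsch, ``Noisy group testing via spatial coupling,'' arXiv:2402.02895.
\bibitem{TAS} L. V. Truong, M. Aldridge, and J. Scarlett, ``On the all-or-nothing behavior of Bernoulli group testing,'' arXiv:2001.10137.
\bibitem{Hwa} F. K. Hwang, ``A method for detecting all defective members in a population by group testing,'' \emph{J. Amer. Statist. Assoc.}, vol. 67, 1972.
\bibitem{SC17} J. Scarlett and V. Cevher, ``How little does non-exact recovery help in group testing?'' in \emph{Proc. ICASSP}, 2017.
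\bibitem{CGHL} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, and P. Loick, ``Optimal group testing,'' in \emph{Proc. COLT}, 2020.
\bibitem{RXZ} G. Reeves, J. Xu, and I. Zadik, ``The all-or-nothing phenomenon in sparse linear regression,'' in \emph{Proc. COLT}, 2019.
\bibitem{NZ} J. Niles-Weed and I. Zadik, ``It was `all' for `nothing': Sharp phase transitions for noiseless discrete channels,'' arXiv:2102.12422.
\bibitem{CGHWZ} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, A. S. Wein, and I. Zadik, ``Statistical and computational phase transitions in group testing,'' in \emph{Proc. COLT}, 2022; arXiv:2206.07640.
\bibitem{PET} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby, and M. Sudan, ``Priority encoding transmission,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
\bibitem{DH} A. F. Dana and B. Hassibi, ``The capacity region of multiple input erasure broadcast channels,'' in \emph{Proc. ISIT}, 2005.
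\bibitem{RFZ} Z. Reznic, M. Feder, and R. Zamir, ``Distortion bounds for broadcasting with bandwidth expansion,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{KC} K. Khezeli and J. Chen, ``A source-channel separation theorem with application to the source broadcast problem,'' arXiv:1602.02294.
\bibitem{RP} H. Roozbehani and Y. Polyanskiy, ``Low density majority codes and the problem of graceful degradation,'' arXiv:1911.12263.
\bibitem{AKB} A. Ashikhmin, G. Kramer, and S. ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
\bibitem{Mal} M. B. Malyutov, ``The separating property of random matrices,'' \emph{Math. Notes}, vol. 23, 1978.
\bibitem{AS} G. K. Atia and V. Saligrama, ``Boolean compressed sensing and noisy group testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{LPR} K. Lee, R. Pedarsani, and K. Ramchandran, ``SAFFRON: A fast, efficient, and robust framework for group testing based on sparse-graph codes,'' in \emph{Proc. ISIT}, 2016.
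\bibitem{Mon} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.
\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
\bibitem{PV} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{RPf} G. Reeves and H. D. Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{Ber} P. P. Bergmans, ``Random coding theorem for broadcast channels with degraded components,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
\bibitem{Gal} R. G. Gallager, ``Capacity and coding for degraded broadcast channels,'' \emph{Probl. Peredachi Inf.}, vol. 10, 1974.
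\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.
\bibitem{SV} S. Shamai and S. Verd\'u, ``The empirical distribution of good codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, 1997.
\end{thebibliography}

\end{document}
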